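\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}

\begin{document}

\title{\bf\Large Heavy forks for spanning closed trails and Hamilton cycles in strong digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a digraph on $n$ vertices. A fork consists of two nonadjacent
vertices and a common in-neighbor or a common out-neighbor of them. We call $D$
$k$-fork-heavy if the two nonadjacent vertices of every fork have degree sum at
least $k$. We prove that every strong $(2n-3)$-fork-heavy digraph has a spanning
closed trail. The bound is best possible. This confirms a conjecture of Dong,
Meng and Liu, the closed trail version of a 1996 conjecture of Bang-Jensen,
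Gutin and Li on Hamilton cycles. Towards the latter conjecture, which asks for
$k=2n-1$ and remains open, we show that $k=(7n-8)/3$ forces a Hamilton cycle.
This improves the bound $5n/2-4$ obtained by Bang-Jensen, Guo and Yeo in 1999.
\end{abstract}

\section{Introduction}

Undefined terms follow Bang-Jensen and Gutin \cite{BG}. All digraphs are finite
and have no loops or parallel arcs, but they may have 2-cycles. Paths, cycles
and trails are directed.

Let $D$ be a digraph. We write $u\to v$ if $uv$ is an arc, and
$u\leftrightarrow v$ if $u\to v$ and $v\to u$. Two vertices are
\emph{adjacent}, or \emph{neighbors}, if some arc joins them. The \emph{degree}
$d(v)$ is the sum of the in-degree and the out-degree of $v$. A \emph{trail} is
a walk that repeats no arc, and $D$ is \emph{supereulerian} if it has a closed
trail through all its vertices.

Let $D$ have $n$ vertices. A \emph{fork} consists of two nonadjacent vertices
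$u,v$, its \emph{ends}, and a vertex $w$ that is a common in-neighbor or a
common out-neighbor of $u$ and $v$ (see Fig.~1). We call $D$
\emph{$k$-fork-heavy} if the ends of every fork have degree sum at least $k$.
The digraphs without forks are the locally semicomplete digraphs, and they are
$k$-fork-heavy for every $k$. So this notion is a directed counterpart of the
heavy subgraph conditions of Li, Ryj\'a\v{c}ek, Wang and Zhang \cite{LRWZ}, an
analogy also noted in \cite{LZ}.

\begin{center}
\begin{picture}(220,70)
\thicklines
\put(50,55){\circle*{5}}\put(10,15){\circle*{5}}\put(90,15){\circle*{5}}
\put(50,55){\vector(-1,-1){37}}\put(50,55){\vector(1,-1){37}}
\put(46,61){$w$}\put(7,3){$u$}\put(87,3){$v$}
\put(170,55){\circle*{5}}\put(130,15){\circle*{5}}\put(210,15){\circle*{5}}
\put(130,15){\vector(1,1){37}}\put(210,15){\vector(-1,1){37}}
\put(166,61){$w$}\put(127,3){$u$}\put(207,3){$v$}
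\end{picture}

\small Fig. 1. The two kinds of fork. The opposite arcs may also be present.
\end{center}

The classical Ore-type theorem for digraphs concerns all nonadjacent pairs.

\begin{theorem}[Meyniel \cite{Meyniel}]
Let $D$ be a strong digraph on $n\geq 2$ vertices. If $d(u)+d(v)\geq 2n-1$ for
all nonadjacent vertices $u,v$, then $D$ is Hamiltonian.
\end{theorem}

In 1996 it was proposed that only the ends of forks matter.

\begin{conjecture}[Bang-Jensen, Gutin and Li \cite{BGL}]\label{conj-cycle}
Every strong $(2n-1)$-fork-heavy digraph on $n\geq 2$ vertices is Hamiltonian.
\end{conjecture}

The conjecture is reported as open in \cite{LZ}. To our knowledge, the best
bound that has been proved without further hypotheses is the following.

\begin{theorem}[Bang-Jensen, Guo and Yeo \cite{BGY}]\label{thm-BGY}
Let $D$ be a strong $k$-fork-heavy digraph on $n\geq 2$ vertices. If
$k\geq\max\{2n-1,\,5n/2-4\}$, then $D$ is Hamiltonian.
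\end{theorem}

For closed trails, Meyniel's bound can be lowered by two.

\begin{theorem}[Bang-Jensen and Maddaloni \cite{BM}]\label{thm-BM}
Let $D$ be a strong digraph on $n\geq 2$ vertices. If $d(u)+d(v)\geq 2n-3$ for
all nonadjacent vertices $u,v$, then $D$ is supereulerian.
\end{theorem}

This led to the closed trail version of Conjecture~\ref{conj-cycle}.

\begin{conjecture}[Dong, Meng and Liu {\cite[Conjecture 1.2]{DML}}]\label{conj-trail}
Every strong $(2n-3)$-fork-heavy digraph on $n\geq 2$ vertices is
supereulerian.
\end{conjecture}

Its authors verified it when the ends $u,v$ of every fork also satisfy
$\min\{d^-(u)+d^+(v),\,d^+(u)+d^-(v)\}\geq n-2$, and they obtained the
following bound.

\begin{theorem}[Dong, Meng and Liu \cite{DML}]\label{thm-DML}
Every strong $(5n/2-11/2)$-fork-heavy digraph on $n\geq 2$ vertices is
supereulerian.
\end{theorem}

Our main result settles Conjecture~\ref{conj-trail}, and so extends
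Theorems~\ref{thm-BM} and \ref{thm-DML}.

\begin{theorem}\label{thm-trail}
If $D$ is a strong $(2n-3)$-fork-heavy digraph on $n\geq 2$ vertices, then $D$
is supereulerian.
\end{theorem}

An example from \cite{DML} shows that $2n-3$ is best possible. Take two disjoint
complete digraphs $L$ and $R$, all arcs from $R$ to $L$, and one arc from $L$ to
$R$. Add two vertices $u,v$, all arcs from $R$ to $\{u,v\}$, and all arcs from
$\{u,v\}$ to $L$. The result is strong, and its only nonadjacent pair $\{u,v\}$
has degree sum $2n-4$. A closed trail through $u$ and $v$ would enter $R$ twice,
but only one arc enters $R$.

Both kinds of fork are needed. Take a complete digraph on $R_1\cup R_2$, where
$R_1,R_2$ are disjoint sets of size $r\geq 2$. Add vertices $u_1,u_2,z$, and for
$i=1,2$ add the arc $u_iz$ and all arcs from $R_i$ to $\{u_i,z\}$. Finally add
one arc from $z$ to $R_1$. The result is strong and has $n=2r+3$ vertices. A
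nonadjacent pair with a common in-neighbor consists of some $u_i$ and a vertex
of $R_{3-i}$, so its degree sum is at least $5r+1\geq 2n-3$. A spanning closed
trail would enter $z$ twice, but $z$ has out-degree one. Hence the variant of
Conjecture~\ref{conj-trail} for common in-neighbors only
\cite[Conjecture 1.1]{DML} is false.

We do not settle Conjecture~\ref{conj-cycle}. However, our approach reduces the
coefficient of $n$ in Theorem~\ref{thm-BGY} from $5/2$ to $7/3$.

\begin{theorem}\label{thm-cycle}
If $D$ is a strong $\frac{7n-8}{3}$-fork-heavy digraph on $n\geq 3$ vertices,
then $D$ is Hamiltonian.
\end{theorem}

The proof of Theorem~\ref{thm-trail} borrows a counting step and some
terminology from \cite{LRWZ}. There, a pair with large degree sum
serves as a virtual edge of an ``$o$-cycle''. One such pair is found at each end
of a path outside a longest cycle, and the two degree sums are added and
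regrouped. Here a heavy pair yields a 2-cycle, and 2-cycles are the virtual
edges of what we call an $o$-trail. The two heavy pairs at the ends of an
outside path do not give a contradiction at once. They show that the outside
part has a large neighborhood, and we then exchange it for vertices whose
neighborhoods are smaller.

Several other tools come from earlier work. The choice of a bypass with a
shortest gap is from Bondy and Thomassen \cite{BT}, and it is used for trails in
\cite{BM,DML}. Maximizing the number of vertices of a given set on a cycle
follows Berman and Liu \cite{BL}. The subdigraph formed by the 2-cycles is the
symmetric core of \cite{LLWZL}, and Lemma~\ref{lem-insert} is a form of the
multi-insertion technique (see \cite{BG,BGH}).

\section{Some preliminaries}

Let $D$ be a digraph on $n$ vertices. For a vertex $v$ and a vertex set or
subdigraph $X$, we denote by $d(v,X)$ the number of arcs between $v$ and the
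vertices of $X$. For a path or cycle $P$, we denote by $P[u,v]$ its subpath from
$u$ to $v$.

\begin{lemma}\label{lem-pair}
Let $u,v$ be nonadjacent vertices with $d(u)+d(v)\geq 2n-3$. Then some vertex
forms a 2-cycle with one of $u,v$ and is adjacent to the other. In particular,
there is a path of length two from one of $u,v$ to the other.
\end{lemma}

\begin{proof}
One of the $n-2$ other vertices $w$ satisfies $d(w,\{u,v\})\geq 3$.
\end{proof}

A \emph{virtual edge} is an unordered pair $\{u,v\}$ with $u\leftrightarrow v$.
A \emph{cell} is the vertex set of a component of the graph formed by $V(D)$ and
the virtual edges. Thus a cell induces a strong subdigraph, and two vertices in
different cells are joined by at most one arc.

A subdigraph is \emph{balanced} if each of its vertices has the same in-degree
and out-degree in it. Let $W$ be a nonempty union of cells. An \emph{$o$-trail
on $W$} is a balanced subdigraph $F$ with vertex set $W$ whose underlying graph
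becomes connected when the virtual edges inside $W$ are added. We call $W$
\emph{feasible} if there is an $o$-trail on $W$. Note that the cells meeting any
given closed trail form a feasible set. Note also that adding or deleting an arc
inside a cell does not affect the connectivity requirement.

\begin{lemma}\label{lem-otrail}
Let $F$ be an $o$-trail on $W$. Then $D$ has a closed trail with vertex set $W$
whose arcs are those of $F$ together with those of some 2-cycles that have no
arc in $F$.
\end{lemma}

\begin{proof}
Add to $F$ every 2-cycle inside $W$ that has no arc in $F$. The resulting
subdigraph is balanced and connected, so it has an Euler tour.
\end{proof}

The next lemma limits the number of paths of length two between two given
vertices that a smallest $o$-trail can block.

\begin{lemma}\label{lem-block}
Let $F$ be an $o$-trail on $W$ with as few arcs as possible. Let $a,b$ be
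distinct vertices of a cell $U\subseteq W$, and let $r$ be the number of other
cells in $W$. Let $K$ be a set of vertices such that every $f\in K$ satisfies
$f\leftrightarrow a$, $f\leftrightarrow b$, and $bf\in A(F)$ or $fa\in A(F)$.
Then $|K|\leq r$.
\end{lemma}

\begin{proof}
Decompose $A(F)$ into cycles, and cut each cycle containing both $a$ and $b$
into an $(a,b)$-path and a $(b,a)$-path. We call these paths, and the uncut
cycles, \emph{segments}. An uncut cycle through $a$ or $b$ is regarded as
starting and ending at that vertex. There are equally many $(a,b)$-segments and
$(b,a)$-segments.

Starting from $U$, repeatedly select a segment that meets both a cell already
reached and a new cell. At most $r$ segments are selected before all cells of
$W$ are reached. We call these segments \emph{needed} and the others
\emph{spare}. Suppose that we delete arcs of spare segments, and add or delete
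arcs inside $U$. If the result is balanced, then it is an $o$-trail on $W$, so
it has at least as many arcs as $F$. In particular, every uncut cycle is needed,
and there cannot be both a spare $(a,b)$-segment and a spare $(b,a)$-segment.

\setcounter{case}{0}
\begin{case}
Every $(a,b)$-segment is needed.
\end{case}

Charge each $f\in K$ to the segment with last arc $fa$ if $fa\in A(F)$, and to
the segment with first arc $bf$ otherwise. An $(a,b)$-segment receives no
charge, an uncut cycle at most one, and a $(b,a)$-segment at most two.

Suppose that a spare $(b,a)$-segment $bf\cdots f'a$ is charged by two vertices
$f$ and $f'$. Then $fa\notin A(F)$. Replacing the part from $f$ to $a$ by the
arc $fa$ gives a smaller $o$-trail, a contradiction.

So $|K|$ is at most the number of uncut cycles, plus the number of needed
$(b,a)$-segments, plus the number of all $(b,a)$-segments. The last term equals
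the number of $(a,b)$-segments, and all of these are needed. Hence $|K|\leq r$.

\begin{case}
There is a spare $(a,b)$-segment $R$.
\end{case}

Now every spare segment is an $(a,b)$-segment. Put
$K_1=\{f\in K: bf\in A(F)\}$ and $K_2=\{f\in K: fa\in A(F)\}$.

Let $f\in K_1$. Then $af\in A(F)$, for otherwise we could replace $R$ and $bf$
by the single arc $af$. The segment starting with $bf$ is needed. So is the
segment starting with $af$. Otherwise it is a spare $(a,b)$-segment, and we
could delete its part from $f$ to $b$ together with the arc $bf$. Thus each
$f\in K_1$ is the second vertex of two needed segments, and $2|K_1|\leq r$.

Reversing all arcs and interchanging $a$ and $b$ gives $2|K_2|\leq r$. As
$K=K_1\cup K_2$, the lemma follows.
\end{proof}

A vertex $x$ is \emph{insertable} at an arc $uv$ if $u\to x\to v$.

\begin{lemma}\label{lem-insert}
Let $C$ be a cycle, $P$ a path disjoint from $C$, and $S\subseteq V(P)$. If
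every vertex of $S$ is insertable at some arc of $C$, then $D$ has a cycle
containing $V(C)\cup S$.
\end{lemma}

\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being trivial. Let $x$ be the
first vertex of $S$ on $P$, and let $x$ be insertable at the arc $uv$ of $C$.
Let $x'$ be the last vertex of $P$ with $x'\to v$. Replace $uv$ by
$uP[x,x']v$. No vertex after $x'$ is insertable at $uv$, so the induction
hypothesis applies to the new cycle and the part of $P$ after $x'$.
\end{proof}

\section{Proof of Theorem \ref{thm-trail}}

For a cell $X$, let $N[X]$ consist of the vertices of $X$ and all their
neighbors. We call $X$ \emph{large} if $|N[X]|>n/2$. Choose a feasible set $W$
such that
\begin{enumerate}
\item[(a)] $W$ contains as many large cells as possible; and
\item[(b)] subject to (a), $|W|$ is as large as possible.
\end{enumerate}
By Lemma~\ref{lem-otrail}, it is enough to show that $W=V(D)$. Suppose that
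$W\neq V(D)$. By (a) and (b), no feasible set contains $W$ properly. Every
vertex lies on a cycle, so $|W|\geq 2$. Let $F$ be an $o$-trail on $W$ with as
few arcs as possible, and let $H$ be a closed trail obtained from $F$ by
Lemma~\ref{lem-otrail}. We view $H$ as a fixed cyclic sequence of vertices and
arcs.

A \emph{bypass} is a walk $py_1\cdots y_sq$ such that $p,q\in W$, $s\geq 1$, and
$y_1\cdots y_s$ is a path of $D-W$. Bypasses exist because $D$ is strong. A
\emph{gap} of this bypass is a section of $H$ from an occurrence of $p$ to an
occurrence of $q$; we allow a section with no arcs if $p=q$. Every gap has at
least two arcs, since otherwise replacing the gap by the bypass gives a closed
trail through $W\cup\{y_1\}$. In particular,
\begin{equation}\label{eq-ends}
\text{the two ends of every bypass are distinct.}
\end{equation}

A cell outside $W$ is \emph{two-way} if it receives an arc from $W$ and sends an
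arc to $W$. If two-way cells exist, we fix one of them, $Y$, and admit only the
bypasses whose inner vertices lie in $Y$. Otherwise we admit all bypasses.
Choose an admitted bypass $P=py_1\cdots y_sq$ and a gap
\[
T=x_0x_1\cdots x_t\qquad(x_0=p,\ x_t=q)
\]
of $P$ so that $t$ is as small as possible. Let $Q$ be the rest of $H$, which is
a trail from $q$ to $p$. Put $a=x_1$ and $b=x_{t-1}$. Let $Y_1$ and $Y_s$ be the
cells of $y_1$ and $y_s$.

\setcounter{claim}{0}
\begin{claim}\label{cl-gap}
No vertex $x_i$ with $0<i<t$ has a neighbor in $Y_1\cup Y_s$. Hence every vertex
of $W$ with a neighbor in $Y_1\cup Y_s$ lies on $Q$.
\end{claim}

\begin{proof}
Let $y\in Y_1\cup Y_s$. Then $D-W$ contains a $(y_1,y)$-path and a
$(y,y_s)$-path, and these can be taken inside $Y$ if $Y$ is defined. So an arc
$yx_i$ gives an admitted bypass with gap $x_0\cdots x_i$, and an arc $x_iy$
gives one with gap $x_i\cdots x_t$. Both contradict the choice of $t$.
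\end{proof}

Thus $a,y_1$ are the ends of a fork, and so are $b,y_s$. Adding the two degree
sums, we get
\begin{equation}\label{eq-four}
\bigl(d(a)+d(b)\bigr)+\bigl(d(y_1)+d(y_s)\bigr)\geq 4n-6.
\end{equation}

\begin{claim}\label{cl-cell}
The cell of $a$ meets $Q$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem-pair} to $a$ and $y_1$. By Claim~\ref{cl-gap}, no vertex of
$Y_1$ is adjacent to $a$. So there is a neighbor $w$ of $y_1$ with
$w\leftrightarrow a$. Then $w\in W$, and $w$ lies on $Q$ by Claim~\ref{cl-gap}.
\end{proof}

Let $K=\{f: f\leftrightarrow a \text{ and } f\leftrightarrow b\}$.

\begin{claim}\label{cl-blocked}
We have $a\neq b$, and every $f\in K$ satisfies $bf\in A(F)$ or $fa\in A(F)$.
\end{claim}

\begin{proof}
Let $W^*$ be the union of $W$ and the cells meeting $P$. Let $F^*$ be the
subdigraph with vertex set $W^*$ and arc set
$(A(H)\setminus\{pa,bq\})\cup A(P)$. It contains the closed trail $Q\cup P$ and
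the trail $x_1\cdots x_{t-1}$. So, by Claim~\ref{cl-cell}, it becomes connected
when the virtual edges are added. If $a=b$, then $F^*$ is balanced and $W^*$ is
feasible, a contradiction.

Hence $a\neq b$. The only imbalance of $F^*$ is that $a$ lacks one entering arc
and $b$ lacks one leaving arc. Suppose that $f\in K$ and $bf,fa\notin A(F)$. If
$bf\notin A(F^*)$, add $bf$ to $F^*$. If $bf\in A(F^*)$, then
$bf\in A(H)\setminus A(F)$, so $fb\in A(H)$ by Lemma~\ref{lem-otrail}. As $fb$
is neither $pa$ nor $bq$, it belongs to $F^*$, and we delete it. In the same
way, either add $fa$ or delete $af$. The result is balanced, and all changes
were made inside a cell. So $W^*$ is feasible, again a contradiction.
\end{proof}

\begin{claim}\label{cl-ab}
$d(a)+d(b)\leq 3|W|-2+\sum_{f\notin W}d(f,\{a,b\})$. Each term of the sum is at
most $2$, and it is $0$ if $f\in Y_1\cup Y_s$.
\end{claim}

\begin{proof}
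A vertex $f\in W\setminus\{a,b\}$ has $d(f,\{a,b\})\leq 3$ unless $f\in K$, in
which case $d(f,\{a,b\})=4$. If $K\neq\emptyset$, then $a$ and $b$ lie in the
same cell. By Claim~\ref{cl-blocked} and Lemma~\ref{lem-block}, $W$ then
contains at least $|K|$ other cells, and each vertex $f$ of these cells has
$d(f,\{a,b\})\leq 2$. So in any case the vertices of $W\setminus\{a,b\}$
contribute at most $3(|W|-2)$ to $d(a)+d(b)$. The arcs between $a$ and $b$
contribute at most $4$.

The second assertion follows from Claim~\ref{cl-gap} and the fact that $W$ is a
union of cells.
\end{proof}

The rest of the proof depends on whether $Y$ is defined.

\setcounter{case}{0}
\begin{case}
There is no two-way cell.
\end{case}

Here $Y_1$ sends no arc to $W$ and $Y_s$ receives no arc from $W$. In particular,
$Y_1\neq Y_s$. By \eqref{eq-ends}, every $f\in W$ has $d(f,\{y_1,y_s\})\leq 1$,
and by Claim~\ref{cl-gap} this number is $0$ for $f\in\{a,b\}$.

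For $f\notin W$, consider $d(f,\{a,b\})+d(f,\{y_1,y_s\})$. It is at most $1$ if
$f\in\{y_1,y_s\}$, at most $0+3$ for the other vertices of $Y_1\cup Y_s$, and at
most $2+2$ for the remaining vertices. By Claim~\ref{cl-ab}, the left side of
\eqref{eq-four} is therefore at most
\[
(3|W|-2)+(|W|-2)+2+4(n-|W|-2)=4n-10,
\]
a contradiction.

\begin{case}
There is a two-way cell.
\end{case}

Here $Y_1=Y_s=Y$. Put $N=N[Y]\setminus Y$.

\begin{claim}\label{cl-large}
The cell $Y$ is large.
\end{claim}

\begin{proof}
Every vertex of $Y$ has degree at most $2(|Y|-1)+|N|$. By Claim~\ref{cl-ab},
\[
d(a)+d(b)\leq 3|W|-2+2(n-|W|-|Y|)\leq 3(n-|Y|)-2.
\]
So \eqref{eq-four} gives $4n-6\leq 3n+|Y|+2|N|-6$. Hence
$2|N[Y]|=2|Y|+2|N|\geq n+|Y|>n$.
\end{proof}

Let $0<i<t$ and $x_i\notin V(Q)$. We call the index $i$ \emph{outgoing} if
$x_i\to c\to y$ for some $c\in N$ and $y\in Y$. We call it \emph{incoming} if
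$y\to c\to x_i$ for some $c\in N$ and $y\in Y$. In addition, we declare $0$
outgoing and $t$ incoming. Choose an outgoing index $i$ and an incoming index
$j\geq i$ with $j-i$ as small as possible. Then no index strictly between $i$
and $j$ is outgoing or incoming.

Let $R_1$ be the arc $py_1$ if $i=0$, and a path $x_icy$ as above otherwise. Let
$R_2$ be the arc $y_sq$ if $j=t$, and a path $y'c'x_j$ as above otherwise. Let
$R_0$ be a path inside $Y$ from the terminus of $R_1$ to the origin of $R_2$.
Let $H'$ be the closed walk that traverses, in this order,
\[
Q,\quad x_0\cdots x_i,\quad R_1,\quad R_0,\quad R_2,\quad x_j\cdots x_t.
\]

\begin{claim}\label{cl-trail}
$H'$ is a closed trail.
\end{claim}

\begin{proof}
The arcs of $H'$ with an end in $Y$ are distinct and do not belong to $H$. So we
only have to check the arcs $x_ic$ and $c'x_j$, when they are present. They
differ from each other, because $c'\in N$ and $x_i\notin N$ by
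Claim~\ref{cl-gap}. They are not arcs of $Q$, because $x_i,x_j\notin V(Q)$.

If $x_ic$ is an arc of $T$, then $c=q$ by Claim~\ref{cl-gap}. In that case there
is a bypass from $q$ through $Y$ to $q$, contrary to \eqref{eq-ends}. Likewise,
if $c'x_j$ is an arc of $T$, then $c'=p$ and there is a bypass from $p$ to $p$.
\end{proof}

Let $W'$ be the union of the cells that meet $H'$. By Claim~\ref{cl-trail}, $W'$
is feasible, and it contains $Y$.

\begin{claim}\label{cl-lost}
Every large cell of $W$ is contained in $W'$.
\end{claim}

\begin{proof}
Let $X\subseteq W$ be a cell that does not meet $H'$, and let $x\in X$ and
$y\in Y$. Then $x\notin V(Q)$, and $x=x_h$ for some $i<h<j$. By
Claim~\ref{cl-gap}, $x$ has no neighbor in $Y$. Since $h$ is neither outgoing
nor incoming, there is no path of length two from $x$ to $y$ or from $y$ to $x$.
By Lemma~\ref{lem-pair}, $d(x)+d(y)\leq 2n-4$. So $x$ and $y$ are not the ends
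of a fork, and hence they have no common neighbor at all.

This holds for all $x\in X$ and $y\in Y$, so $N[X]\cap N[Y]=\emptyset$. By
Claim~\ref{cl-large}, $X$ is not large.
\end{proof}

By Claims~\ref{cl-large} and \ref{cl-lost}, $W'$ contains more large cells than
$W$. This contradicts (a) and proves Theorem~\ref{thm-trail}. \qed

\section{Proof of Theorem \ref{thm-cycle}}

Put $\sigma=\lceil (n-2)/3\rceil\geq 1$. Degrees are integers, so $D$ is
$(2n-2+\sigma)$-fork-heavy. We call a vertex \emph{large} if it has at least
$2\sigma+1$ neighbors. Choose a cycle $C$ that contains as many large vertices
as possible and, subject to this, is as long as possible. Suppose that $C$ is
not a Hamilton cycle. By the choice of $C$, no cycle has a vertex set that
contains $V(C)$ properly.

In this section, a \emph{bypass} is a path of length at least two whose ends are
distinct vertices of $C$ and whose inner vertices lie outside $C$.

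\setcounter{claim}{0}
\begin{claim}
There is a bypass.
\end{claim}

\begin{proof}
Suppose that there is none. As $D$ is strong, some cycle $py_1\cdots y_sp$ meets
$C$ only in $p$. Let $a$ be the successor of $p$ on $C$. An arc between $y_1$
and $C-p$ would give a bypass. So would a path of length two between $a$ and
$y_1$, in either direction, whose middle vertex is outside $C$. Hence
$d(f,\{a,y_1\})\leq 2$ for all $f\notin\{p,a,y_1\}$, and
$d(a)+d(y_1)\leq 2(n-3)+4=2n-2$. But $a$ and $y_1$ are the ends of a fork, a
contradiction.
\end{proof}

Choose a bypass $P=py_1\cdots y_sq$ such that $C[p,q]=px_1\cdots x_gq$ is as
short as possible. The choice of $C$ gives $g\geq 1$. Put $a=x_1$, $b=x_g$,
$Q=C[q,p]$ and $m=|V(Q)|$.

By the choice of $P$, no $x_i$ is adjacent to any $y_h$. For the same reason,
there is no path of length two between $x_i$ and $y_h$, in either direction,
whose middle vertex is outside $C$. Therefore
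\begin{equation}\label{eq-out}
d(x_i)+d(y_h)\leq d(x_i,Q)+d(y_h,Q)+2(n-m-2).
\end{equation}

Let $y$ be a vertex of maximum degree in $\{y_1,y_s\}$. We call $x_i$
\emph{heavy} if $d(x_i)+d(y)\geq 2n-2+\sigma$. Both $a,y_1$ and $b,y_s$ are the
ends of a fork, so $a$ and $b$ are heavy. If $x_i$ is not heavy, then it has
neither a common in-neighbor nor a common out-neighbor with $y_1$ or with $y_s$.

For a vertex $z$ outside $Q$ and an arc $e=uv$ of $Q$, let $w(z,e)$ be the
number of arcs of $D$ among $uz$ and $zv$. Then
\begin{equation}\label{eq-arcs}
d(z,Q)=\sum_{e\in A(Q)}w(z,e)+|\{pz,zq\}\cap A(D)|.
\end{equation}
Let $I(z)$ be the set of arcs of $Q$ at which $z$ is insertable, that is, the
arcs $e$ with $w(z,e)=2$. The choice of $C$ gives $I(y)=\emptyset$. So $A(Q)$ is
the disjoint union of
\[
E^+=\{uv\in A(Q):y\to v\},\qquad E^-=\{uv\in A(Q):u\to y\},
\]
and the set $E^0$ of the remaining arcs. Put $\nu=m+1-d(y,Q)$. By
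\eqref{eq-arcs}, $\nu\geq|E^0|$.

\begin{claim}\label{cl-ins}
Every heavy vertex $x_i$ satisfies $|I(x_i)|\geq\sigma+\nu$. Moreover,
$I(a)\cap I(b)=\emptyset$. Consequently $g\geq 2$ and $m-1\geq 2\sigma+2\nu$.
\end{claim}

\begin{proof}
By \eqref{eq-out}, we have $d(x_i,Q)+d(y,Q)\geq 2m+2+\sigma$. By
\eqref{eq-arcs}, we have $d(x_i,Q)\leq m+1+|I(x_i)|$. This gives the first
assertion.

If $uv\in I(a)\cap I(b)$, then $Q[q,u]\,x_1\cdots x_g\,Q[v,p]\,y_1\cdots y_sq$
is a cycle through $V(C)\cup\{y\}$, a contradiction. So $I(a)$ and $I(b)$ are
disjoint subsets of $A(Q)$, each of size at least $\sigma+\nu\geq 1$.
\end{proof}

\begin{claim}\label{cl-ylarge}
The vertex $y$ is large.
\end{claim}

\begin{proof}
Let $\beta$ be the number of vertices of $Q$ that form a 2-cycle with $y$. Then
$y$ has $m+1-\nu-\beta$ neighbors and $\nu+\beta-1$ non-neighbors on $Q$.

Let $u$ and $v$ be consecutive ones among these $\beta$ vertices, in this order
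on $Q$. Let $v'$ be the first out-neighbor of $y$ after $u$, and let $u'$ be the
last in-neighbor of $y$ before $v'$. Both lie on $Q[u,v]$, and the vertices
strictly between them are non-neighbors of $y$. Since $u'yv'$ is a bypass, there
are at least $g\geq 2$ such vertices.

It follows that $\nu+\beta-1\geq 2(\beta-1)$, that is, $\beta\leq\nu+1$. So $y$
has at least $m-2\nu$ neighbors, and $m-2\nu\geq 2\sigma+1$ by
Claim~\ref{cl-ins}.
\end{proof}

By Claim~\ref{cl-ins}, at least $2\sigma+2\nu-|E^0|\geq 2\sigma$ arcs of
$I(a)\cup I(b)$ lie in $E^+\cup E^-$. Reversing all arcs of $D$ interchanges $a$
with $b$, and $E^+$ with $E^-$. We may therefore assume that there is a set
\[
Z\subseteq (I(a)\cup I(b))\cap E^+\qquad\text{with }|Z|=\sigma.
\]
Let $j\geq 2$ be the smallest index for which one of the following holds:
\begin{enumerate}
\item[(i)] $u\to x_j$ for some arc $uv\in I(b)$;
\item[(ii)] $u\to x_j$ and $u'\to x_j$ for two distinct arcs
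$uv,u'v'\in Z\cap I(a)$, where $uv$ precedes $u'v'$ on $Q$.
\end{enumerate}
Such an index exists, because $g\geq 2$ and $x_g=b$ satisfies (i). If (i) holds
for $j$, put
\[
C'=Q[q,u]\,x_j\cdots x_g\,Q[v,p]\,y_1\cdots y_s\,q .
\]
Otherwise we have $u\to a\to v'$ and $y\to v$, and we put
\[
C'=Q[q,u]\,a\,Q[v',p]\,P[y_1,y]\,Q[v,u']\,x_j\cdots x_g\,q .
\]
In both cases $C'$ is a cycle through $V(Q)\cup\{y,x_j,\ldots,x_g\}$. It
contains every arc of $Q$ except $uv$ in the first case, and except $uv$ and
$u'v'$ in the second. The vertices of $C$ that are not on $C'$ form a path $R$.
This path is $x_1\cdots x_{j-1}$ in the first case, and $x_2\cdots x_{j-1}$,
possibly empty, in the second.

\begin{claim}\label{cl-keep}
Every large vertex of $R$ is insertable at some arc of $C'$.
\end{claim}

\begin{proof}
If $a$ lies on $R$, then we are in the first case. All arcs of $I(a)$ then lie on
$C'$ by Claim~\ref{cl-ins}, and $I(a)\neq\emptyset$.

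Now let $x=x_i$ be large, where $2\leq i<j$. By the choice of $j$, the vertex $x$
receives no arc from the tail of an arc in $I(b)$, and it receives an arc from
the tail of at most one arc in $Z$.

\setcounter{case}{0}
\begin{case}
$x$ is heavy.
\end{case}

By Claim~\ref{cl-ins}, $|I(x)|\geq\sigma$. If (i) holds for $j$, then
$uv\notin I(x)$, so all arcs of $I(x)$ lie on $C'$. Otherwise
$\sigma=|Z|\geq 2$, and at most one of $uv,u'v'$ belongs to $I(x)$. In both cases
some arc of $I(x)$ lies on $C'$.

\begin{case}
$x$ is not heavy.
\end{case}

Then $x$ and $y$ have no common out-neighbor. As $Z\subseteq E^+$, the vertex $x$
sends no arc to the head of an arc in $Z$. Hence $I(x)$ is disjoint from
$Z\cup I(b)$, and all arcs of $I(x)$ lie on $C'$. It remains to show that
$I(x)\neq\emptyset$.

Suppose that $I(x)=\emptyset$. Then $w(x,e)\leq 1$ for all $e\in A(Q)$, and
$w(x,e)=0$ for at least $\sigma-1$ arcs $e\in Z$. Neither $px$ nor $xq$ is an
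arc, since $p\to y_1$ and $y_s\to q$. So \eqref{eq-arcs} gives
$d(x,Q)\leq m-\sigma$. Thus $x$ is nonadjacent to at least $\sigma$ vertices of
$Q$, and also to $y$. It therefore has at most $n-\sigma-2\leq 2\sigma$
neighbors, although it is large. This contradiction proves the claim.
\end{proof}

By Claim~\ref{cl-keep} and Lemma~\ref{lem-insert}, some cycle contains $y$ and
all large vertices of $C$. By Claim~\ref{cl-ylarge}, it has more large vertices
than $C$. This contradicts the choice of $C$ and proves
Theorem~\ref{thm-cycle}. \qed

\end{document}
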